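# Generalized spectral estimation without smoothness conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto and Bernard (2026) fit a parametric generalized spectrum to its periodogram by least squares. Their proof of asymptotic normality requires bounded second derivatives, Hölder conditions, summable cumulants of all orders and an integration grid with $M_n\gg\sqrt n$ points per axis. None of their heavy-tailed examples meets these requirements. We prove asymptotic normality of the same estimator from a Lipschitz bound and differentiability in quadratic mean at one point. If the Lipschitz constants are summable over lags, the cumulant condition can be replaced by summability of the strong mixing coefficients, and no slower mixing rate suffices. The theorem covers discrete-stable INAR(1) and INMA(1) models with any tail index below one, for every $M_n\to\infty$. It also covers almost every identified symmetric $\alpha$-stable ARMA model with $1/2<\alpha<2$, causal or not, and moving averages with unit roots. The bound $1/2$ and the grid size needed for $\alpha<1$ are sharp.

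## 1. Introduction

The generalized spectrum of Hong (1999) is built from characteristic functions, so it exists without moment assumptions. Velasco (2022) used it to estimate non-causal and non-invertible linear models through their residuals, under moment conditions. Knight and Yu (2002) and Ljungdahl and Podolskij (2022) instead fit the characteristic function of a block of fixed length. The latter authors treat stable moving averages and require second parameter derivatives that are dominated in $L^2$.

The closest work is Goto and Bernard (2026), cited below as GB. They minimize a discretized $L^2$ distance between the generalized periodogram and a parametric spectrum. Their main result, Theorem 4.2, gives $\sqrt n$-asymptotic normality.

That theorem leaves three gaps. It excludes Cauchy models, as GB point out in their Remark 6, although their unit-root test is designed for them. It also excludes their discrete-stable models, whose second derivatives turn out to be unbounded (Lemma 3). Finally, under misspecification its grid condition is too weak for its conclusion (Proposition 4.5).

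We close these gaps and weaken the hypotheses.

- Under a cumulant condition weaker than that of GB, all Hölder conditions and the rate condition on the grid can be deleted. For a correctly specified model, second derivatives are not needed either.
- If the Lipschitz constants are summable over lags, summable strong mixing coefficients are enough. This dependence condition is optimal.
- We verify the hypotheses for all heavy-tailed examples of GB and for stable ARMA models of arbitrary order. For stable models we also prove that the limit is non-degenerate.

Several ideas are borrowed. Norm differentiability in minimum distance estimation goes back to Pollard (1980), and the peeling argument is standard (van der Vaart and Wellner, 1996, Section 3.2). Dahlhaus (1988) applied chaining to spectral means. Bardet, Doukhan and León (2008) controlled spectral means lag by lag, under summable fourth cumulants. Our bound for quadratic forms uses a case of the Hölder inequality of Finner (1992).

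Section 2 introduces the dependence conditions and Section 3 the models. Section 4 contains the limit theorems and the results on their sharpness. Section 5 treats unit-root and invertibility tests. All proofs are in Appendix A.

## 2. Generalized spectrum

Let $\{Z_t\}$ be strictly stationary. Fix $L>0$ and write $w=(u,v)\in W=[-L,L]^2$. Put
$$X_t(u)=e^{iuZ_t}-\mathrm Ee^{iuZ_t},\qquad C_\ell(w)=\mathrm E\,X_\ell(u)X_0(v),\qquad f(\lambda;w)=\frac1{2\pi}\sum_{\ell\in\mathbb Z}C_\ell(w)e^{-i\ell\lambda}.$$
For any function $g$ with an expansion of this form, $g_\ell$ denotes its coefficient at lag $\ell$. The letters $K<\infty$, $c>0$ and $r\in(0,1)$ denote constants that may change from line to line.

Let $\alpha_Z(k)$ be the strong mixing coefficients of $\{Z_t\}$, and let
$$\kappa_k(t_1,\dots,t_{k-1})=\sup_{|u_j|\le L}\big|\mathrm{Cum}\{X_{t_1}(u_1),\dots,X_{t_{k-1}}(u_{k-1}),X_0(u_k)\}\big|.$$
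We use one of two conditions.

**(M)** $\sum_k\alpha_Z(k)<\infty$.

**(C)** $\kappa_k$ is summable over $\mathbb Z^{k-1}$ for every $k\ge2$, and $\sum_\ell|\ell|^{1/2}\kappa_2(\ell)<\infty$.

Either condition makes $f$ well defined and continuous. Condition (2) of GB with $q=1$ implies (C).

## 3. Parametric generalized spectrum

We consider families $f_\theta=(2\pi)^{-1}\sum_\ell C_{\ell,\theta}e^{-i\ell\lambda}$, indexed by a compact set $\Theta\subset\mathbb R^d$. In both examples below,
$$C_{\ell,\theta}=e^{-\Xi}\big(e^{-\Phi_\ell}-1\big),\qquad \Xi=\sigma\{\zeta(u)+\zeta(v)\},\qquad \Phi_{-\ell}(u,v)=\Phi_\ell(v,u),\tag{1}$$
where $e^{-\sigma\zeta(u)}$ is the marginal characteristic function.

### 3.1. Continuous-valued models

**Example 1.** Let $Z_t=\sum_{j\in\mathbb Z}\psi_j(\theta)\epsilon_{t-j}$, where the $\epsilon_t$ are i.i.d. with $\mathrm Ee^{iu\epsilon_t}=\exp(-|u|^{\alpha(\theta)})$. We assume that $\alpha:\Theta\to(0,2]$ and the $\psi_j$ are continuous, and that $|\psi_j(\theta)|\le Kr^{|j|}$ on $\Theta$. Then (1) holds with $\zeta(u)=|u|^\alpha$, $\sigma=\sum_j|\psi_j|^\alpha$ and
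$$\Phi_\ell=\sum_j\chi_\alpha(u\psi_{j+\ell},v\psi_j),\qquad\chi_\alpha(x,y)=|x+y|^\alpha-|x|^\alpha-|y|^\alpha .$$

An interior point $\theta_0$ with $\alpha_0=\alpha(\theta_0)<2$ is called *regular* if $\alpha$ and the $\psi_j$ are $C^1$ near $\theta_0$ and the following hold.

- **(R1)** For each $\eta>0$ there is a ball around $\theta_0$ on which $|\nabla\psi_j(\theta)|\le K_\eta e^{\eta|j|}|\psi_j(\theta_0)|$ for all $j$.
- **(R2)** At least two $\psi_j(\theta_0)$ are non-zero, and the vectors $\nabla\alpha(\theta_0)$ and $\nabla\psi_j(\theta_0)$, $j\in\mathbb Z$, span $\mathbb R^d$.

The main case is the ARMA($p,q$) model $\phi(B)Z_t=\vartheta(B)\epsilon_t$, where $B$ is the backshift operator, $\phi(0)=1$, and $\phi$ has no zero on the unit circle. The scale is absorbed into $\vartheta$, and $\alpha$ is known or is a further parameter. Neither causality nor invertibility is assumed.

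**Lemma 1.** *Among interior points with $\alpha_0<2$, the following are regular:*

- *every MA($q$), $q\ge1$, with non-zero coefficients;*
- *every AR(1) with coefficient different from $0$ and $\pm1$;*
- *Lebesgue-almost every ARMA($p,q$) with $p+q\ge1$.*

The Cauchy MA(1) and AR(1) models are identifiable by Lemmas 1 and 2 of GB. The next lemma treats higher orders.

**Lemma 2.** *Among MA($q$) models with $\alpha<2$, $\psi_0>0$ and $q$ real positive zeros of $\vartheta$, the spectrum determines $(\alpha,\psi)$.*

**Remark 1.** Identification can fail in general. Since $\chi_\alpha(-x,-y)=\chi_\alpha(x,y)$, the filters $1+B-B^2$ and $1-B-B^2$ give the same generalized spectrum.

### 3.2. Discrete-valued models

**Example 2.** Let the $\epsilon_t$ be i.i.d. with $\mathrm Ez^{\epsilon_t}=\exp\{-\delta(1-z)^\alpha\}$, and let $\circ$ denote binomial thinning. The INAR(1) model is $Z_t=p\circ Z_{t-1}+\epsilon_t$, and the INMA(1) model is $Z_t=p\circ\epsilon_{t-1}+\epsilon_t$. We take $L=\pi$ and $\theta=(\delta,\alpha,p)\in\Theta\subset(0,\infty)\times(0,1]\times(0,1)$. Put $\zeta(u)=(1-e^{iu})^\alpha$ and
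$$A_q=1-e^{iv}(1-q+qe^{iu}),\qquad\Lambda(q)=A_q^\alpha-\zeta(v)-q^\alpha\zeta(u).$$
The formulas in Examples 5 and 6 of GB take the form (1):

- for INAR(1), $\sigma=\delta/(1-p^\alpha)$ and $\Phi_\ell=\sigma\Lambda(p^\ell)$ for $\ell\ge0$;
- for INMA(1), $\sigma=\delta(1+p^\alpha)$, $\Phi_0=\sigma\Lambda(1)$, $\Phi_1=\delta\Lambda(p)$, and $\Phi_\ell=0$ for $\ell\ge2$.

**Lemma 3.** *In both models $\theta$ is identifiable. For every $\alpha<1$, the function $\partial_p^2f_\theta$ is not bounded, so Assumption 2(d) of GB fails.*

## 4. Estimation of the unknown parameter

Let $\lambda_j=2\pi j/n$ and $u_i=-L+2Li/M_n$. Let $\mu_n$ give mass $(2L/M_n)^2$ to each point $(u_i,u_k)$, $1\le i,k\le M_n$. Define
$$\langle g,g'\rangle_n=\frac{2\pi}n\sum_{j=1}^{n-1}\mathrm{Re}\int g(\lambda_j;w)\overline{g'(\lambda_j;w)}\,\mu_n(dw),\qquad\|g\|_n^2=\langle g,g\rangle_n .$$
The generalized periodogram is $I_n(\lambda;w)=(2\pi n)^{-1}\sum_{s,t=1}^ne^{iuZ_s+ivZ_t}e^{-i(s-t)\lambda}$. The estimator of GB is a measurable minimizer $\hat\theta_n$ over $\Theta$ of
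$$D_n(\theta)=\|I_n-f_\theta\|_n^2 .$$

Write $\|\cdot\|$ for the Lebesgue $L^2$ norm on $(0,2\pi)\times W$ or on $W$, and $\|\cdot\|_{\mu_n}$ for the norm of $L^2(\mu_n)$. Let $[g]_n$ be the step function that takes, on each grid cell, the value of $g$ at the upper corner, and that vanishes for $\lambda>\lambda_{n-1}$. Thus $\|g\|_n=\|[g]_n\|$. The same notation is used for functions of $w$ alone.

Put $D(\theta)=\|f-f_\theta\|^2$ and $\Gamma_n(\theta)=\|f-f_\theta\|_n^2$.

**Assumption 1.**

(a) $f_\theta(\lambda;w)$ is continuous in $\theta$, and $[f_{\theta_n}]_n\to f_\theta$ in $L^2$ whenever $\theta_n\to\theta$.

(b) $D$ has a unique minimizer $\theta_0$.

Let $\theta_n^*$ be a minimizer of $\Gamma_n$. If the model is correctly specified, that is, if $f=f_{\theta_0}$, we take $\theta_n^*=\theta_0$.

**Theorem 4.1.** *Suppose that (M) or (C) holds, that Assumption 1 holds, and that $M_n\to\infty$. Then $\theta_n^*\to\theta_0$, and $\hat\theta_n\to\theta_0$ in probability.*

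Put $\Delta_{n,h}=f_{\theta_n^*+h}-f_{\theta_n^*}$ and $\rho_n(h)=|h|+n^{-1/2}$.

**Assumption 2.** The point $\theta_0$ is interior to $\Theta$, and the following hold.

(c) There is a $\mathbb C^d$-valued $\dot f\in L^2$ such that $\|[\Delta_{n,h_n}]_n-h_n^\top\dot f\|=o(\rho_n(h_n))$ whenever $h_n\to0$.

(d) One of the following holds for all large $n$.

- (d1) Condition (C) holds, and $\|f_\theta-f_{\theta'}\|_n\le K|\theta-\theta'|$ on a fixed ball around $\theta_0$.
- (d2) Condition (M) or (C) holds, and $\|(\Delta_{n,h})_\ell\|_{\mu_n}\le K_\ell\,\rho_n(h)$ on a fixed ball around $h=0$, where $\sum_\ell K_\ell<\infty$.

(e) There is a positive definite matrix $\mathbf J$ such that, whenever $h_n\to0$,
$$\Gamma_n(\theta_n^*+h_n)-\Gamma_n(\theta_n^*)=\tfrac12h_n^\top\mathbf Jh_n+o(\rho_n(h_n)^2).$$

Under correct specification, the expansion in (e) follows from (c), with $h^\top\mathbf Jh=2\|h^\top\dot f\|^2$. Condition (e) then only asks that $h^\top\dot f\ne0$ for $h\neq0$.

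**Theorem 4.2.** *Suppose that Assumptions 1 and 2 hold and that $M_n\to\infty$. Then*
$$\sqrt n(\hat\theta_n-\theta_n^*)\xrightarrow{\mathcal L}\mathcal N(0,\mathbf J^{-1}\mathbf I\mathbf J^{-1}).$$
*Here $\mathbf I=\lim_{m\to\infty}\sum_{t\in\mathbb Z}\mathrm{Cov}(Y_t^{(m)},Y_0^{(m)})$, where*
$$Y_t^{(m)}=\frac1\pi\sum_{|\ell|\le m}\mathrm{Re}\int_WX_{t+\ell}(u)X_t(v)\overline{\dot C_\ell(w)}\,dw,\qquad\dot C_\ell=\int_0^{2\pi}\dot f\,e^{i\ell\lambda}d\lambda .$$

The hypotheses of the next corollary are implied by those of GB's Theorem 4.2. They involve no Hölder exponent and no rate for $M_n$.

**Corollary 4.3.** *Assume (C) and (b), with $\theta_0$ interior and $\mathbf J=\nabla^2D(\theta_0)$ invertible. Suppose that $f_\theta$ and its first two $\theta$-derivatives are bounded, and are continuous in $(\theta,\lambda,w)$ for $w$ outside a closed null set. Then the conclusion of Theorem 4.2 holds for every $M_n\to\infty$, and*
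$$\nabla\Gamma_n(\theta_0)=(\mathbf J+o(1))(\theta_0-\theta_n^*).$$

**Remark 2.** In this setting one may centre at $\theta_0$ exactly when $\sqrt n\,\nabla\Gamma_n(\theta_0)\to0$. This is automatic under correct specification. Otherwise it is a condition on a quadrature error. GB's bound on that error involves a Hölder exponent $b$ in $w$ and a blow-up exponent $\tau$. It is small enough when $M_n^{b/(\tau+1)}/\sqrt n\to\infty$, which is stronger than their stated condition $M_n/\sqrt n\to\infty$.

We now apply Theorem 4.2 to the models of Section 3.

**Theorem 4.4.** *Let the data follow the model with interior parameter $\theta_0$, and let $M_n\to\infty$. Then $\sqrt n(\hat\theta_n-\theta_0)\xrightarrow{\mathcal L}\mathcal N(0,\mathbf J^{-1}\mathbf I\mathbf J^{-1})$ in each of the following cases.*

*(i) The INAR(1) and INMA(1) models of Example 2, with no further condition.*

*(ii) The stable models of Example 1, provided that $\theta_0$ is regular, $f_\theta\ne f_{\theta_0}$ for $\theta\ne\theta_0$, $\alpha_0>1/2$, and $M_n/n^{1-\alpha_0}\to\infty$. In this case $\mathbf I$ is positive definite.*

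For Cauchy innovations, and for all $\alpha_0\ge1$, the grid condition in (ii) is just $M_n\to\infty$. The next result shows that the mixing rate, the range of $\alpha_0$, the grid size and the centring cannot be improved.

**Proposition 4.5.**

*(i) Let $a_k\downarrow0$ with $\sum_ka_k=\infty$. There are a stationary process with $\alpha_Z(k)=O(a_k)$ and a correctly specified family such that $\sqrt n(\hat\theta_n-\theta_0)$ is not tight, for any $M_n\to\infty$. The family satisfies (a), (b), (c), (e) and the bounds in (d).*

*(ii) Consider $Z_t=\epsilon_t-b\epsilon_{t-1}$ with known stable index $\alpha$, $b\in[1/2,2]$ and true value $b=1$. Let $M_n\to\infty$. If $\alpha\le1/2$, or if $\alpha<1$ and $M_n=o(n^{1-\alpha})$, then $\sqrt n(\hat b_n-1)\to0$ in probability.*

*(iii) There is a misspecified example that satisfies every hypothesis of GB's Theorem 4.2 and in which $\sqrt n(\hat\theta_n-\theta_0)\to\infty$ in probability.*

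Part (i) is the counterpart for this estimator of the known sharpness of (M) for bounded sums (Bradley, 1997). Part (ii) resembles cusp estimation (Prakasa Rao, 1968).

**Remark 3.** Some questions remain open here. We do not know whether (M) suffices under the Lipschitz bound of (d1) alone. We do not find the limit law in Proposition 4.5(ii), or at non-regular points. For families that are both misspecified and non-smooth, (e) remains an assumption. We claim no efficiency: in stable autoregressions, maximum likelihood has the faster rate $n^{1/\alpha}$ (Andrews, Calder and Davis, 2009).

## 5. Hypothesis tests for unit roots and invertibility

GB propose subsampling tests for Cauchy moving averages. They justify the tests under the hypotheses of their Theorem 4.2, which these models violate. Theorem 4.4 supplies the missing justification.

Let $Z_t=\delta\prod_{i=1}^q(1-B/\xi_i)\epsilon_t$ with standard Cauchy innovations. Let $\Theta$ be a compact subset of $\{\delta>0,\ 0<\xi_1<\dots<\xi_q\}$. Fix $i$, and let $\hat\xi_n$ and $\hat\xi_{b,t}$ be the estimators of $\xi_i$ from the full sample and from $Z_t,\dots,Z_{t+b-1}$.

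Let $p_n$ be the fraction of blocks with $\sqrt b|\hat\xi_{b,t}-1|>\sqrt n|\hat\xi_n-1|$. Let $p_n'$ be the same fraction with the absolute values removed.

**Corollary 5.1.** *Let $\theta_0$ be interior, $M_n\to\infty$, $b\to\infty$ and $b/n\to0$. The test that rejects $\xi_i=1$ when $p_n\le\varphi$, and the test that rejects $\xi_i\le1$ when $p_n'\le\varphi$, have asymptotic level $\varphi$ and are consistent.*

## Appendix A. Proofs

### A.1. Proof of Lemma 1

The MA case is immediate. In the AR(1) case, $\psi_j=\pm\delta a^j$ on a half-line and $\psi_j=0$ elsewhere, which gives (R1) and (R2).

For almost every ARMA parameter, $\phi$ has $p$ simple zeros, none shared with $\vartheta$, and only conjugate zeros have equal modulus. Moreover $\vartheta/\phi$ is not a monomial. If a directional derivative of $\vartheta/\phi$ vanishes, then $\dot\vartheta\phi=\vartheta\dot\phi$, so $\phi$ divides $\dot\phi$. As $\dot\phi(0)=0$, we get $\dot\phi=\dot\vartheta=0$. This proves (R2).

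Each $\psi_j$ is analytic in $\theta$. So for almost every $\theta_0$, each $\psi_j$ is either non-zero at $\theta_0$ or identically zero nearby. It remains to check (R1) for large $|j|$.

By partial fractions, $\psi_j=\sum_ic_iz_i^{-j}$ with $c_i\ne0$. The sum runs over the zeros outside the unit circle for large positive $j$, and over those inside for negative $j$. An empty sum needs no argument. Otherwise let $z_1$ be a dominant zero. On a small ball, $|\nabla\psi_j|\le K_\eta e^{\eta|j|}|z_1(\theta_0)|^{-j}$. It therefore suffices to show that $|\psi_j(\theta_0)|\ge|j|^{-3}|z_1(\theta_0)|^{-j}$ eventually.

This is clear if $z_1$ is real. If $z_1=|z_1|e^{i\omega}$ is not real, then
$$\psi_j|z_1|^j=2|c_1|\cos(j\omega-\arg c_1)+O(r^{|j|}).$$
Take $\omega$ as one of the local coordinates. The $\omega$-derivative of the phase has order $|j|$, so the set where the cosine is below $j^{-2}$ in modulus has local measure $O(j^{-2})$. The Borel–Cantelli lemma finishes the proof. ∎

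### A.2. Proof of Lemma 2

We first record two facts about $\chi_\alpha$ for $0<\alpha<2$. By concavity,
$$\chi_\alpha(x,y)+\chi_\alpha(-x,y)\le2(x^2+y^2)^{\alpha/2}-2|x|^\alpha-2|y|^\alpha<0\qquad(xy\ne0).\tag{2}$$
Next, $m(z)=\int_{\mathbb R}\chi_\alpha(u,1)|u|^{-1-z}du$ is analytic in the strip $\max(\alpha-1,0)<\mathrm{Re}\,z<\min(\alpha,1)$. By (2), $m(\alpha/2)<0$, so the zeros of $m$ are isolated. Homogeneity gives
$$\int_{\mathbb R}\chi_\alpha(ux,y)|u|^{-1-z}du=m(z)|x|^z|y|^{\alpha-z}.\tag{3}$$

Now $C_0(u,-u)=1-e^{-2\sigma|u|^\alpha}$ determines $\sigma$ and $\alpha$. Hence $C_1$ determines $\Phi_1$ on $W$, and on $\mathbb R^2$ by homogeneity. By (3) on the line $\mathrm{Re}\,z=\alpha/2$, this determines the measure that puts mass $|\psi_j|^\alpha$ at $|\psi_{j+1}/\psi_j|$, $0\le j<q$. These ratios decrease strictly by Newton's inequalities, so all $|\psi_j|$ are determined. The signs alternate. ∎

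### A.3. Proof of Lemma 3

We have
$$-\tfrac12\log\{1-C_0(u,-u)\}=\sigma\,\mathrm{Re}\,\zeta(u).\tag{4}$$
As $u\to0$, $\mathrm{Re}\,\zeta(u)\sim|u|^\alpha\cos(\pi\alpha/2)$ if $\alpha<1$, and $\mathrm{Re}\,\zeta(u)\sim u^2/2$ if $\alpha=1$. So (4) determines $\alpha$ and $\sigma$. In the INAR and INMA models respectively,
$$\frac{\Phi_1(\pi,\pi)}{2^\alpha\sigma}=(1-p)^\alpha-1-p^\alpha,\qquad\frac{\Phi_1(\pi,\pi)}{2^\alpha\sigma}=\frac{(1-p)^\alpha}{1+p^\alpha}-1.\tag{5}$$
Both expressions have a negative derivative in $p$. Hence $p$ is determined, and so is $\delta$.

Let $\alpha<1$. Fix $p$, take $v=-\arg(1-p+pe^{iu})$, and let $u\to0$. At such points $A_p\asymp u^2$, $|\partial_pA_p|\asymp|u|$ and $\partial_p^2A_p=0$. Therefore $|\partial_p^2A_p^\alpha|\asymp|u|^{2\alpha-2}$. All other terms of $\partial_p^2C_{1,\theta}$ are $O(1+|u|^{4\alpha-2})$, which is of smaller order. So $\partial_p^2C_{1,\theta}$ is unbounded, and $\partial_p^2f_\theta$ cannot be bounded. ∎

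### A.4. Preliminary lemmas

Define
$$G_n(g)=\sqrt n\langle I_n-f,g\rangle_n,\qquad V_{n,\ell}(w)=\frac{2\pi}{\sqrt n}\sum_{j=1}^{n-1}(I_n-f)(\lambda_j;w)e^{i\ell\lambda_j}.$$
Then
$$G_n(g)=\frac1{2\pi}\sum_\ell\mathrm{Re}\int V_{n,\ell}\,\bar g_\ell\,d\mu_n,\qquad|G_n(g)|\le\sum_\ell\|V_{n,\ell}\|_{\mu_n}\|g_\ell\|_{\mu_n}.\tag{6}$$
Let $\mathcal P$ be the set of trigonometric polynomials in $\lambda$ whose coefficients are continuous on $W$. For $P\in\mathcal P$ put
$$Y_t^P=\frac1\pi\sum_\ell\mathrm{Re}\int_WX_{t+\ell}(u)X_t(v)\overline{P_\ell(w)}\,dw,\qquad\varsigma(P)^2=\sum_t\mathrm{Cov}(Y_t^P,Y_0^P).$$

**Lemma 4.** *Under (M) or (C), $\mathrm E\|V_{n,\ell}\|_{\mu_n}\le K$ and $\mathrm E\|I_n-f\|_n^2\le K$, uniformly in $n$ and $\ell$. If $M_n\to\infty$, then $2G_n(P)\xrightarrow{\mathcal L}\mathcal N(0,\varsigma(P)^2)$ for every $P\in\mathcal P$.*

*Proof.* We first show that
$$\sup_k\sum_j\sup_{w,w'}\big|\mathrm{Cov}\{X_k(u)X_0(v),X_{j+k}(u')X_j(v')\}\big|<\infty.\tag{7}$$
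Under (C), each covariance is a fourth cumulant plus two products of covariances, and (7) follows.

Under (M), take $j\ge1$ and $k\ge0$ by symmetry. If $j>k$, the covariance is at most $K\alpha_Z(j-k)$. If $j\le k$, separate the centred factor $X_0$ from the other three. This bounds the fourth moment by $K\alpha_Z(j)$. The product of the means is at most $K\alpha_Z(k)\le K\alpha_Z(j)$. So (7) holds.

Let $I_n^\circ$ be the periodogram formed from $X_t$. It equals $I_n$ at $\lambda_1,\dots,\lambda_{n-1}$. With congruences modulo $n$, put
$$\tilde C_\ell=\frac1n\sum_{1\le s,t\le n,\ s-t\equiv\ell}X_s(u)X_t(v),\qquad C_\ell^{(n)}=\sum_{k\equiv\ell}C_k .$$
Discrete Fourier inversion gives
$$V_{n,\ell}=\sqrt n\,(\tilde C_\ell-C_\ell^{(n)})-\frac{2\pi}{\sqrt n}(I_n^\circ-f)(0;w).\tag{8}$$
The sum defining $\tilde C_\ell$ splits into at most two stretches of stationary sequences. Hence $\mathrm{Var}\,\tilde C_\ell\le K/n$ by (7). Moreover, uniformly in $\ell$ and $w$,
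$$|\mathrm E\tilde C_\ell-C_\ell^{(n)}|\le\sum_{k\equiv\ell}\min(1,|k|/n)\,\kappa_2(k)=o(n^{-1/2}).\tag{9}$$
Under (C), the last step is dominated convergence, and it holds even for the sum over all $k$. Under (M), the sum is $O(1/n)$, because $k\alpha_Z(k)\le K$ and $\sum_{m\ge1}\alpha_Z(mn)\le K/n$.

Since $\mu_n$ is a product measure,
$$\mathrm E\|I_n^\circ(0;\cdot)\|_{\mu_n}=\frac{L}{\pi nM_n}\sum_i\mathrm E\Big|\sum_tX_t(u_i)\Big|^2\le K.$$
The first bound of the lemma now follows from (8). The second follows from Parseval's identity, which bounds $\|I_n-f\|_n^2$ by $\sum_{\ell=0}^{n-1}\|\tilde C_\ell-C_\ell^{(n)}\|_{\mu_n}^2$.

For fixed $\ell$, (8) and (9) show that $V_{n,\ell}$ differs from $n^{-1/2}\sum_{t=1}^n\{X_{t+\ell}(u)X_t(v)-C_\ell\}$ by $o_P(1)$ in $L^2(\mu_n)$. Integrate this sum, multiplied by $\bar P_\ell$, against $\mu_n-\mathrm{Leb}$. The second moment is bounded by a sum over $j$ of integrals of continuous kernels against $(\mu_n-\mathrm{Leb})^{\otimes2}$. Each integral tends to zero, and (7) dominates the sum. Hence
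$$2G_n(P)=n^{-1/2}\sum_{t=1}^n(Y_t^P-\mathrm EY_t^P)+o_P(1).$$

Under (M), apply the theorem of Ibragimov (1962): a bounded stationary sequence with summable strong mixing coefficients satisfies the central limit theorem, possibly with zero variance. Under (C), the product theorem for cumulants (Brillinger, 1981, Theorem 2.3.2) shows that $Y_t^P$ has summable cumulants. The $k$th cumulant of the normalized sum is then $O(n^{1-k/2})$, which gives the same conclusion. ∎

**Lemma 5.** *Under (C), $(\mathrm E|G_n(g)|^p)^{1/p}\le K_p\|g\|_n$ for every even $p$ and every $g$.*

*Proof.* Fix $w$ and let $Q=\sum_{s,t}a_{st}X_s(u)X_t(v)$, where $a$ has finite support. We claim that every joint cumulant of $Q$ and $\bar Q$ of order $k\ge2$ is at most $K_k\|a\|_2^k$ in modulus.

By the product theorem, this cumulant is a sum over the indecomposable partitions of a $k\times2$ table. Blocks of size one contribute nothing, because $X_t$ is centred. Every other block meets at least two rows, since otherwise the partition would decompose.

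Give each block a base time $x_B$, and fix the offsets of its other entries. Row $e$ then contributes a factor $F_e=|a_{s_et_e}|$. This is a function of one or two base times, with $\ell^2$ norm at most $\|a\|_2$. Each base time occurs in at least two factors, so
$$\sum_{x_B}\prod_{e\text{ meets }B}F_e\le\prod_{e\text{ meets }B}\Big(\sum_{x_B}F_e^2\Big)^{1/2}.$$
Applying this to one block after another bounds the sum over all base times by $\|a\|_2^k$. The sum over the offsets, weighted by the $\kappa_{|B|}$, is finite by (C). This proves the claim, and hence $\mathrm E|Q-\mathrm EQ|^p\le K_p\|a\|_2^p$.

Now take $a_{st}=n^{-3/2}\sum_{j=1}^{n-1}\overline{g(\lambda_j;w)}e^{-i(s-t)\lambda_j}$ for $1\le s,t\le n$. Then $\|a\|_2^2=n^{-1}\sum_j|g(\lambda_j;w)|^2$, and $G_n(g)-\mathrm EG_n(g)=\mathrm{Re}\int(Q-\mathrm EQ)\,d\mu_n$. The Minkowski and Cauchy–Schwarz inequalities bound this centred part. Finally, $\mathrm EI_n-f=o(n^{-1/2})$ uniformly on the grid, by the bound (9) summed over all $k$. ∎

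### A.5. Proof of Theorem 4.1

The convergence in (a) implies that $\theta\mapsto f_\theta$ is continuous in $L^2$ and that $\sup_\theta\|[f_\theta]_n-f_\theta\|\to0$. Also $[f]_n\to f$. So $\Gamma_n\to D$ uniformly, and $\theta_n^*\to\theta_0$.

Given $\eta>0$, choose a finite $\eta$-net in $\mathcal P$ for the compact set $\{f_\theta\}$. By Lemma 4,
$$\sup_\theta|\langle I_n-f,f_\theta\rangle_n|\le\|I_n-f\|_n(\eta+o(1))+O_P(n^{-1/2}),$$
and $\|I_n-f\|_n=O_P(1)$. So the left side is $o_P(1)$. Hence $D_n(\theta)-D_n(\theta_0)\to D(\theta)-D(\theta_0)$ uniformly in probability, and (b) gives consistency. ∎

### A.6. Proof of Theorem 4.2

Let $q_n$ have components $\sqrt n\,\Delta_{n,e_i/\sqrt n}$, where $e_1,\dots,e_d$ is the standard basis. Put $S_n=2G_n(q_n)$ and $g_{n,h}=\sqrt n\,\Delta_{n,h/\sqrt n}-h^\top q_n$. By (c), for every $R$,
$$[q_n]_n\to\dot f\ \text{ in }L^2,\qquad\sup_{|h|\le R}\|g_{n,h}\|_n\to0.\tag{10}$$

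Under (d2), both statements also hold lag by lag. Indeed, $\int_0^{2\pi}[e^{-ik\lambda}]_ne^{i\ell\lambda}d\lambda$ is bounded and tends to $2\pi\mathbf 1\{k=\ell\}$. So for fixed $\ell$,
$$\Big\|\int_0^{2\pi}[g]_ne^{i\ell\lambda}d\lambda-[g_\ell]_n\Big\|\to0$$
uniformly over all $g$ with $\|g_k\|_{\mu_n}\le KK_k$ for all $k$. Dominated convergence over $\ell$ then gives
$$\sum_\ell\|[(q_n)_\ell]_n-\dot C_\ell\|\to0,\qquad\sum_\ell\sup_{|h|\le R}\|(g_{n,h})_\ell\|_{\mu_n}\to0,\tag{11}$$
and $\sum_\ell\|\dot C_\ell\|<\infty$.

**Step 1: $S_n\xrightarrow{\mathcal L}\mathcal N(0,\mathbf I)$.** Let $N(g)=\|g\|$ under (d1), and $N(g)=\sum_\ell\|g_\ell\|$ under (d2). Fix $h$. Under (d1) use Lemma 5 and (10); under (d2) use (6), Lemma 4 and (11). In both cases, for $P\in\mathcal P$,
$$\limsup_n\mathrm E|G_n(P)|\le KN(P),\qquad\limsup_n\mathrm E|G_n(h^\top q_n-P)|\le KN(h^\top\dot f-P).$$

The first bound and Lemma 4 give $\varsigma(P)\le KN(P)$. At fixed degree, (7) shows that the seminorm $\varsigma$ is continuous in the $L^2$ norms of the coefficients. So this inequality extends to polynomials with square integrable coefficients.

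The truncations of $h^\top\dot f$ converge to it in the norm $N$. Hence the limit defining $\mathbf I$ exists, and $\varsigma(P)^2\to h^\top\mathbf Ih$ as $N(P-h^\top\dot f)\to0$. Such approximating $P\in\mathcal P$ exist. The second bound, Lemma 4 and the Cramér–Wold device complete the step.

**Step 2: maximal inequalities.** There is $\delta_0>0$ such that, for large $n$ and every $R$,
$$\mathrm E\sup_{|h|\le\delta}|G_n(\Delta_{n,h})|\le K\delta\quad(n^{-1/2}\le\delta\le\delta_0),\qquad\sup_{|h|\le R}|G_n(g_{n,h})|=o_P(1).\tag{12}$$
Under (d2), this follows from (6), Lemma 4 and (11).

Under (d1), Lemma 5 bounds the $L^p$ increments of both processes by $K|h-h'|$. Take $p>d$. Kolmogorov's chaining theorem gives the first bound, and it gives tightness of the second process in the space of continuous functions. That process tends to zero pointwise by (10) and Lemma 5, and hence uniformly.

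**Step 3: conclusion.** Expanding the square gives
$$D_n(\theta_n^*+h)-D_n(\theta_n^*)=\Gamma_n(\theta_n^*+h)-\Gamma_n(\theta_n^*)-2n^{-1/2}G_n(\Delta_{n,h}).\tag{13}$$
By (e), after decreasing $\delta_0$, the increment of $\Gamma_n$ is at least $c|h|^2$ for $n^{-1/2}\le|h|\le\delta_0$ and large $n$.

Put $\hat h_n=\sqrt n(\hat\theta_n-\theta_n^*)$. The left side of (13) is non-positive at $\hat\theta_n$. So Markov's inequality and (12) give
$$\Pr\{2^j<|\hat h_n|\le\min(2^{j+1},\delta_0\sqrt n)\}\le K2^{-j},\qquad j\ge0.$$
Together with Theorem 4.1, this shows that $\hat h_n=O_P(1)$.

By (e), (12) and (13), uniformly on bounded sets,
$$n\{D_n(\theta_n^*+h/\sqrt n)-D_n(\theta_n^*)\}=\tfrac12h^\top\mathbf Jh-h^\top S_n+o_P(1).$$
Comparing the values at $\hat h_n$ and at $\mathbf J^{-1}S_n$ yields $\hat h_n=\mathbf J^{-1}S_n+o_P(1)$. Step 1 finishes the proof. ∎

### A.7. Proof of Corollary 4.3

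Bounded convergence gives (a) and (c), with $\dot f=\nabla f_{\theta_0}$. It also gives $\nabla^2\Gamma_n(\theta_n)\to\mathbf J$ whenever $\theta_n\to\theta_0$. The bounded gradient gives (d1). The matrix $\mathbf J$ is positive definite, because it is an invertible Hessian at a minimum.

For large $n$ the point $\theta_n^*$ is interior, so $\nabla\Gamma_n(\theta_n^*)=0$. Taylor's formula now gives (e) and the last assertion. ∎

### A.8. Proof of Theorem 4.4

Here $\theta_n^*=\theta_0$. In both examples we shall see that $|\Phi_\ell|\le Kr^{|\ell|}$ on $\Theta\times W$. So $f_\theta$ is jointly continuous, which gives (a). Identifiability gives (b). We verify (d2) and, for each $\ell$ and each $h_n\to0$,
$$\|[C_{\ell,\theta_0+h_n}-C_{\ell,\theta_0}]_n-h_n^\top\dot C_\ell\|=o(\rho_n(h_n)).\tag{14}$$
Summing (14) over $\ell$, with (d2) as the dominating bound, gives (c). It then remains to show that $\mathbf J$ is positive definite.

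#### A.8.1. Proof of (i)

The INMA(1) process is $1$-dependent. The INAR(1) process is geometrically $\beta$-mixing by Lemma 7 of GB. So (M) holds.

Put $d_u=|1-e^{iu}|$, so that $|A_q-A_0|=qd_u$. On bounded parts of the closed right half-plane, $z^\alpha$ is $\alpha$-Hölder and $z^\alpha\log z$ is $\alpha/2$-Hölder. Hence $|\Lambda(q)|\le Kq^\alpha$ and $|\partial_\alpha\Lambda(q)|\le Kq^{\alpha/2}$.

If $d_u=0$, then $C_{\ell,\theta}=0$. If $d_u\ne0$ and $0<q<1$, then $A_q\neq0$. So $C_{\ell,\theta}(w)$ is $C^1$ in $\theta$ near $\theta_0$, and its gradient is jointly continuous where $d_u\ne0$. The gradient is bounded at lag $0$. For $\ell\ge1$ and $q=p^\ell$,
$$|\nabla C_{\ell,\theta}|\le Kr^\ell+K\ell H_q,\qquad H_q=qd_u|A_q|^{\alpha-1},$$
with $H_q=0$ when $d_u=0$.

We have $|1-q+qe^{iu}|^2=1-q(1-q)d_u^2$. Therefore $|A_q|\ge c(|v-v_u|+qd_u^2)$, where $v_u=-\arg(1-q+qe^{iu})$ and the distance is taken modulo $2\pi$.

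Choose $\beta>2$ such that $\gamma=\beta(1-\alpha)$ stays below $2$ on a closed ball around $\theta_0$. For $\eta>0$, comparison with an integral gives
$$\frac1{M_n}\sum_k(|u_k-v_u|+\eta)^{-\gamma}\le K\big(\eta^{-\gamma/2}+M_n^{-1}\eta^{-\gamma}\big).$$
Take $\eta=qd_u^2$ and multiply by $(qd_u)^\beta$. Since $\beta-\gamma=\beta\alpha$ and $\beta-2\gamma>-2$, the result is at most $Kq^{\beta\alpha}(1+M_n^{-1}d_u^{-2})$. On the grid, $M_n^{-2}\sum_{i:\,d_{u_i}\ne0}d_{u_i}^{-2}\le K$. Hence $\int H_q^\beta d\mu_n\le Kq^{\beta\alpha}$, and
$$\|\nabla C_{\ell,\theta}\|_{L^\beta(\mu_n)}\le Kr^{|\ell|}$$
uniformly in $n$ and in $\theta$ near $\theta_0$.

This gives (d2). The discretized difference quotients converge almost everywhere and are bounded in $L^\beta$ with $\beta>2$. This gives (14).

Suppose that $h^\top\dot f=0$, and let dots denote derivatives in the direction $h$. By continuity, $\dot C_0(u,-u)=0$ for all $u$, and $\dot C_1(\pi,\pi)=0$. By (4),
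$$\mathrm{Re}\big[\zeta(u)\{\dot\sigma+\sigma\dot\alpha\log(1-e^{iu})\}\big]=0.$$
As $\theta_0$ is interior, $\alpha<1$. Letting $u\to0$ gives $\dot\alpha=0$, and then $\dot\sigma=0$. Now (5) gives $\dot p=0$, so $h=0$. ∎

#### A.8.2. Proof of (ii)

**Step 1: dependence.** Truncate the filter at $|j|\le m$. This changes $e^{iuZ_t}$ by at most $Kr^m$ in $L^1$, uniformly in $|u|\le L$. A cumulant of the truncated process vanishes if the time points have a gap larger than $2m$. So $\kappa_k$ decays geometrically in the diameter of the time points, and (C) holds.

**Step 2: differentiability.** Normalizing $|x|\le|y|=1$ shows that
$$|\chi_\alpha(x,y)|\le K|xy|^{\alpha/2}.\tag{15}$$
This gives the geometric bound on $\Phi_\ell$. The inequality also holds for complex $\alpha$ near $\alpha_0$, with exponent $\mathrm{Re}\,\alpha/2$. Cauchy's estimate then gives $|\partial_\alpha\chi_\alpha|\le K|xy|^{\alpha_0/4}$ for bounded $x,y$ and $\alpha$ near $\alpha_0$.

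Put $a=\min(\alpha_0,1)$. Suppose that $xy\neq0$, $|x'/x-1|\le\eta$ and $|y'/y-1|\le\eta$. With $t=|x+y|/\max(|x|,|y|)$, we claim that
$$|\chi_{\alpha_0}(x',y')-\chi_{\alpha_0}(x,y)|\le K|xy|^{\alpha_0/2}\{\eta(t+\eta)^{a-1}+\eta^2\}.\tag{16}$$
For $\eta>1/2$ this follows from (15). For $\eta\le1/2$, normalize $|x|\le|y|=1$.

- If $|x|\le1/4$, then $|x\partial_x\chi|+|y\partial_y\chi|\le K|x|^a$ along the segment from $(x,y)$ to $(x',y')$.
- If $|x|>1/4$, apply $\big||z+e|^{\alpha_0}-|z|^{\alpha_0}\big|\le K|e|(|z|+|e|)^{\alpha_0-1}$ to the three terms of $\chi$.

This proves (16).

Let $T(\theta)$ be the $j$th summand of $\Phi_\ell$. If $\psi_j$ or $\psi_{j+\ell}$ vanishes at $\theta_0$, then $T$ vanishes near $\theta_0$ by (R1). Otherwise put
$$\tau(w)=|u\psi_{j+\ell}+v\psi_j|/\max(|\psi_{j+\ell}|,|\psi_j|),$$
evaluated at $\theta_0$. Vary first $\psi$, using (16), and then $\alpha$. Apply (R1) with an exponent small enough to be absorbed by the geometric decay of $\psi$. On a fixed ball we obtain
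$$|T(\theta_0+h)-T(\theta_0)|\le Kr^{|j|+|j+\ell|}\,|h|\,(\tau+|h|)^{a-1}.$$

The set $\{\tau\le s\}$ is a strip, so $\mu_n\{\tau\le s\}\le K(s+1/M_n)$. Since $a>1/2$, it follows that
$$\big\|\{T(\theta_0+h)-T(\theta_0)\}\mathbf 1\{\tau\le s\}\big\|_{\mu_n}\le Kr^{|j|+|j+\ell|}\big(|h|s^{a-1/2}+|h|^aM_n^{-1/2}\big).\tag{17}$$
Moreover,
$$|h|^aM_n^{-1/2}\le(n^{1-a}/M_n)^{1/2}\rho_n(h)=o(1)\rho_n(h).$$

Taking $s=2L$ in (17) bounds the whole increment by $Kr^{|j|+|j+\ell|}\rho_n(h)$. Taking $s$ small shows that the discretized increments, divided by $\rho_n(h_n)$, are uniformly square integrable. Off the axes and the line $\tau=0$, the function $T$ is jointly $C^1$. So (14) holds for $T$.

Summing over $j$ gives (14) for $\Phi_\ell$, with Lipschitz constant $Kr^{|\ell|}$. By (R1), $\Xi$ is differentiable at $\theta_0$ uniformly in $w$, with a continuous derivative. The chain rule in (1) now gives (14) and (d2) for $C_{\ell,\theta}$, with $K_\ell=Kr^{|\ell|}$.

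In the last two steps, dots denote derivatives at $\theta_0$ in a direction $h$, and $\alpha=\alpha_0$. We show that $h^\top\mathbf Ih=0$ forces $h=0$. This proves that $\mathbf I$ is positive definite. It proves the same for $\mathbf J$, since $h^\top\dot f=0$ implies $h^\top\mathbf Ih=0$.

**Step 3: if $h^\top\mathbf Ih=0$, then $\dot C_\ell=0$ for all $\ell\ne0$.** The functions $\dot C_\ell$ are real and even. Put
$$U_\ell(x,y)=\frac1\pi\int_W(e^{iux}-e^{-\sigma\zeta(u)})(e^{ivy}-e^{-\sigma\zeta(v)})\dot C_\ell(w)\,dw,\qquad Y_t=\sum_\ell U_\ell(Z_{t+\ell},Z_t).$$
Each $U_\ell$ is smooth, and it and its gradient are bounded by $Kr^{|\ell|}$. Also $U_{-\ell}(y,x)=U_\ell(x,y)$. By (7), $h^\top\mathbf Ih=\lim_nn^{-1}\mathrm{Var}\sum_{t=1}^nY_t$.

Let $Y_t^*$ be $Y_t$ with $\epsilon_0$ replaced by an independent copy $\epsilon_0^*$. Geometric decay gives $\sum_t\|Y_t-Y_t^*\|_2<\infty$. For a finite set $A\ni0$, let $\Pi_A$ be the projection onto the corresponding component of the Hoeffding decomposition in the variables $\epsilon_j$. Then $\|\Pi_AY_t\|_2\le\|Y_t-Y_t^*\|_2$. By orthogonality and stationarity,
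$$\frac1n\mathrm{Var}\sum_{t=1}^nY_t\ge\frac1n\sum_{k=1}^n\Big\|\sum_{t=1-k}^{n-k}\Pi_AY_t\Big\|_2^2\longrightarrow\Big\|\sum_t\Pi_AY_t\Big\|_2^2 .$$
So $\sum_t\Pi_AY_t=0$ for all such $A$. Thus $\sum_t\{Y_t-\mathrm E(Y_t\mid\epsilon_j,j\ne0)\}=0$, and hence $\sum_t(Y_t^*-Y_t)=0$ almost surely.

The last sum equals $H(Z,\epsilon_0^*-\epsilon_0)$, where
$$H(z,x)=\sum_{t,\ell}\{U_\ell(z_{t+\ell}+x\psi_{t+\ell},z_t+x\psi_t)-U_\ell(z_{t+\ell},z_t)\}.$$
This function is continuous on $\mathbb R^{\mathbb Z}\times\mathbb R$ with the product topology.

No non-trivial finite linear combination of the $Z_t$ vanishes, because the convolution of two non-zero geometrically decaying sequences is non-zero. As the innovations have full support, so does $(Z,\epsilon_0^*-\epsilon_0)$. Therefore $H\equiv0$.

Choose $s$ with $\psi_s\ne0$, and let $\ell\ne0$. Differentiate $H$ in $z_s$ and $z_{s-\ell}$, and then in $x$ at zero. This gives
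$$(\psi_s\partial_1+\psi_{s-\ell}\partial_2)\partial_1\partial_2U_\ell=0.$$
By uniqueness of Fourier transforms, $uv(\psi_su+\psi_{s-\ell}v)\dot C_\ell=0$ almost everywhere. So $\dot C_\ell=0$.

**Step 4: $h=0$.** By (1), $\dot\Phi_\ell=\dot\Xi(e^{\Phi_\ell}-1)$ almost everywhere for $\ell\ne0$. Evaluate this at $tw$ and divide by $t^\alpha$. For almost every $w$ and almost every $t\in(0,1)$,
$$\dot\Phi_\ell+\dot\alpha\Phi_\ell\log t=(\dot\Xi+\dot\alpha\Xi\log t)(e^{t^\alpha\Phi_\ell}-1).$$
The right side tends to zero as $t\to0$. Hence $\dot\alpha\Phi_\ell=0$ and $\dot\Phi_\ell=0$.

By (R2) and (2), $\Phi_\ell\not\equiv0$ for some $\ell\ne0$. So $\dot\alpha=0$, and then $\dot\sigma=0$. Since $\Phi_0=\sigma\chi_\alpha(u,v)$, we have $\dot\Phi_\ell=0$ for every $\ell$. By homogeneity this holds almost everywhere on $\mathbb R^2$.

Put $b_j=\dot\psi_j/\psi_j$, with $b_j=0$ if $\psi_j=0$. By (R1), $|b_j|\le K_\eta e^{\eta|j|}$ for every $\eta>0$. Euler's identity gives
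$$0=\dot\Phi_\ell(u,1)=\sum_j\{\alpha b_j+(b_{j+\ell}-b_j)u\partial_u\}\chi_\alpha(u\psi_{j+\ell},\psi_j).$$
Multiply by $|u|^{-1-z}$ with $z=\alpha/2+it$, and integrate over $\mathbb R$. The sum and the integrals converge absolutely. By (3) and integration by parts, $m(z)\{\alpha F(t)+zF_1(t)\}=0$. Here
$$F(t)=\sum_jb_j|\psi_{j+\ell}|^z|\psi_j|^{\alpha-z},$$
and $F_1$ is the same sum with $b_{j+\ell}-b_j$ in place of $b_j$.

The zeros of $m$ are isolated, so $F_1=-\alpha F/z$ for all $t$. Thus $F_1$ is almost periodic and tends to zero at infinity. Hence $F_1\equiv0$ and $F\equiv0$. At $t=0$ we get
$$\sum_jb_j|\psi_j|^{\alpha/2}|\psi_{j+\ell}|^{\alpha/2}=0\qquad\text{for all }\ell .$$
So a product of two Laurent series, both analytic near the unit circle, vanishes. The series with coefficients $|\psi_j|^{\alpha/2}$ is not zero, so $b_j=0$ for all $j$. By (R2), $h=0$. ∎

### A.9. Proof of Proposition 4.5

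**Proof of (i).** Consider a Poisson process of integer intervals, in which each interval of length $T$ has intensity $p_T=(a_T-a_{T+1})/T$. Give the intervals independent fair signs. If exactly one interval covers $t$, let $S_t$ be its sign. Otherwise let $S_t$ be a new independent fair sign. With independent standard normal variables $e_t$, put
$$Z_t=\mathrm{sgn}(e_t+S_te_{t-1}).$$

The expected number of intervals containing both $0$ and $k$ is $\sum_Tp_T(T-k)_+\le a_k$. For $k\ge2$, deleting these intervals makes $(Z_t)_{t\le0}$ and $(Z_t)_{t\ge k}$ independent. Hence $\alpha_Z(k)\le3a_k$.

Given $S$, the sequence $Z$ is centred and $1$-dependent. The arcsine formula gives $\mathrm E(Z_{t+1}Z_t\mid S)=S_{t+1}/3$. So $f=f_0$ in the family
$$f_\theta=-\frac{\sin u\sin v}{2\pi}\Big(1+\frac{2\theta}3\cos\lambda\Big),\qquad|\theta|\le1 .$$
Here $f_\theta$ is the spectrum obtained from i.i.d. signs $S_t$ with mean $\theta$. The family is smooth and has only three lags, so it satisfies the stated conditions.

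For large $n$, the estimator is the projection onto $[-1,1]$ of the explicit least squares solution
$$\tilde\theta_n=\frac3{n-2}\Big\{\sum_{t<n}Z_{t+1}Z_t+Z_1Z_n-\frac1n\Big(\sum_{t\le n}Z_t\Big)^2+1\Big\}=\frac1{n-2}\sum_{t\le n}S_t+O_P(n^{-1/2}).$$

Let $N_I$ be the number of sites covered by the interval $I$ alone. A site is missed by all other intervals with probability $e^{-a_1}$. So the ergodic theorem, Mecke's formula and Jensen's inequality give, for every $R$,
$$\liminf_n\frac1n\sum_{I\subset[1,n]}N_I^2\ge e^{-2a_1}\sum_{T\le R}p_TT^2\quad\text{a.s.}$$
The right side is unbounded in $R$, because $\sum_Tp_TT^2=\sum_ka_k=\infty$.

Given the intervals, $\sum_{t\le n}S_t$ is a weighted sum of independent fair signs, with variance at least $\sum_{I\subset[1,n]}N_I^2$. By the Paley–Zygmund inequality, its modulus exceeds half its conditional standard deviation with probability at least $3/16$. So $\sqrt n\,\hat\theta_n$ is not tight. ∎

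**Proof of (ii).** The function $C_0$ identifies $b$, so $\hat b_n\to1$ by Theorem 4.1. Only the lags $0$ and $\pm1$ occur. For trigonometric polynomials of degree one and large $n$, $\|g_\ell\|_{\mu_n}\le K\|g\|_n$.

By (6), (13) and Lemma 4, $\|f_{\hat b_n}-f_1\|_n^2\le O_P(n^{-1/2})\|f_{\hat b_n}-f_1\|_n$. Hence
$$\|C_{1,\hat b_n}-C_{1,1}\|_{\mu_n}=O_P(n^{-1/2}),\tag{18}$$
where
$$C_{1,b}=e^{-|u|^\alpha-|v-bu|^\alpha-|bv|^\alpha}-e^{-(1+b^\alpha)(|u|^\alpha+|v|^\alpha)}.$$

Suppose that $\alpha\le1/2$. Near the diagonal and away from the origin, the derivative at $b=1$ has exact order $|v-u|^{\alpha-1}$. This is not square integrable. By Fatou's lemma, $\|C_{1,b_n}-C_{1,1}\|_{\mu_n}/|b_n-1|\to\infty$ whenever $b_n\to1$ with $b_n\ne1$. So (18) gives $\hat b_n-1=o_P(n^{-1/2})$.

Suppose that $\alpha<1$. The grid points with $u=v\in[L/2,L]$ have mass at least $c/M_n$. At these points $|C_{1,b}-C_{1,1}|\ge c|b-1|^\alpha$ for $b$ near $1$. So (18) gives $|\hat b_n-1|^{2\alpha}=O_P(M_n/n)$. This is $o_P(n^{-\alpha})$ when $M_n=o(n^{1-\alpha})$. ∎

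**Proof of (iii).** Take $L=\pi$. Fit the i.i.d. Bernoulli($p$) family
$$f_\theta=\frac\theta{2\pi}(1-e^{iu})(1-e^{iv}),\qquad\theta=p(1-p)\in[0,1/4].$$
Let the data be i.i.d. with $\Pr(Z_t=0)=\Pr(Z_t=1)=1/4$, and with $\Pr(Z_t=2^k)$ proportional to $2^{-3k/4}$ for $k\ge1$. Let $M_n$ be the least power of two exceeding $n^{3/5}$.

The characteristic function of $Z_t$ is $3/4$-Hölder, and the spectra of all orders are polynomials in its values. So the hypotheses of GB hold with $\tau=\tilde\tau=0$, $\tilde\beta=3/4$ and the other exponents equal to one.

Orthogonality of the characters on the grid gives
$$\theta_n^*=\tfrac14\mathrm{Var}\big(\mathbf 1\{Z_t\equiv0\}-\mathbf 1\{Z_t\equiv1\}\big)=\tfrac18+\tfrac14(\varepsilon_n-\varepsilon_n^2).$$
The congruences are modulo $M_n$, and $\varepsilon_n=\Pr(Z_t\ge M_n)\asymp n^{-9/20}$. The same computation with Lebesgue measure gives $\theta_0=1/8$. So $\sqrt n(\theta_n^*-\theta_0)\to\infty$, while $\sqrt n(\hat\theta_n-\theta_n^*)$ is tight by Corollary 4.3. ∎

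### A.10. Proof of Corollary 5.1

The zeros are simple and positive. So $(\delta,\xi)$ is a local coordinate system for the coefficients, and these are all non-zero. By Lemmas 1 and 2 and Theorem 4.4(ii), $\sqrt n(\hat\xi_n-\xi_i)$ has a non-degenerate normal limit.

Consider the empirical distribution function of $\sqrt b(\hat\xi_{b,t}-\xi_i)$ over the blocks. Its mean converges to that normal distribution function. Its variance is $O(b/n)$, by $q$-dependence. Since the limit is continuous, the convergence is uniform in probability.

If $\xi_i=1$, both $p$-values are therefore asymptotically uniform. If $\xi_i\ne1$, then $(\sqrt n-\sqrt b)|\xi_i-1|\to\infty$. So $p_n\to0$ in probability, and $p_n'$ tends to $0$ if $\xi_i>1$ and to $1$ if $\xi_i<1$. ∎
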